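\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf A Bound on the Asymptotic Energy Decay in Inelastic Fluids}

\bigskip

The purpose of this paper is to prove a limit on how fast a {\em large} system of freely evolving inelastic spheres can cool, and to confront it with the two predictions for the energy per particle $E(t)$ that Orza, Brito and Ernst \cite{OBE} compared with simulations. For deformable spheres with infinitely smooth contacts and a constant coefficient of restitution $r$, we show that the moments of the particle energy cannot share a decay law $t^{-\theta}$ with $\theta>2d/(d+2)$. The bound follows from Newton's equations, with no kinetic or hydrodynamic approximation. It holds for all dimensions $d\geq2$, densities and inelasticities.

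(i) The mode coupling theory of Brito and Ernst \cite{BE} gives $E\sim\tau^{-d/2}$, where $\tau(t)$ counts the collisions per particle. In the hard disk simulations of \cite{OBE} it was accurate in a narrow range of $r$ at each density.

(ii) Ben-Naim {\em et al.} \cite{BN} conjectured from the Burgers equation that $E\sim t^{-d/2}$ for $2\leq d\leq4$, independently of $r$, and that Haff's law $t^{-2}$ persists for $d>4$. The data of \cite{OBE} left the conjecture undecided. Larger simulations later found $\theta\simeq1$ for $d=2$ \cite{Nie} and $\theta\simeq6/5$, rather than $3/2$, for $d=3$ \cite{Pathak}. Both values agree with the heuristic exponent $2d/(d+2)$ of ballistic aggregation \cite{CPY}, which rests on the same counting of momentum as Saffman's law for turbulence \cite{Saffman}. Rigorous results exist for the homogeneous Boltzmann equation \cite{MM} and for the kinetic equation in one dimension \cite{JR}. We know of no earlier proof of a bound on $\theta$ for a deterministic particle system in $d\geq3$.

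Inelastic hard spheres can collide infinitely often in a finite time \cite{MY}, so a statement about $t\to\infty$ needs a regularization. We let the spheres deform. Take $N$ spheres of unit mass and diameter in a periodic cube of side $L$, at fixed packing fraction $\phi>0$. With $x_{ij}=x_i-x_j$, $s=s_{ij}=|x_{ij}|$ and $\hat s=x_{ij}/s$, sphere $j$ exerts on sphere $i$ the force
\begin{equation}
F_{ij}=-\left[V'(s)+\gamma(s)\,\dot s\right]\hat s . \label{force}
\end{equation}
Here $V$ and $\gamma$ are nonnegative and vanish for $s\geq1$. The potential $V$ is $C^1$ and nonincreasing, and diverges as $s\downarrow\frac12$. For $\frac12<s<1$ we assume that $V''$ and $\gamma$ are continuous and that
\begin{equation}
|V''|+\gamma^2\leq K\left(V^{1-\eta}+V^{1+\eta}\right) \label{H}
\end{equation}
for some $K$ and some $0<\eta\leq1$. The main examples are
\[
V=y^{\alpha+1}\quad(\alpha\geq1)\qquad\mbox{and}\qquad V=e^{\,y-1/y},\qquad y=\frac{1-s}{s-1/2},
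\]
each with $\gamma=b|V'|/\sqrt V$ and $0<b<1$. Since $y'=-2(1+y)^2$, the first obeys (\ref{H}) with $\eta=2/(\alpha+1)$. At small overlap it is the linear spring--dashpot for $\alpha=1$ and the damped Hertz contact of \cite{Tsuji} for $\alpha=3/2$. The second obeys (\ref{H}) for every $\eta\in(0,1]$. We call contacts with this property {\em flat}.

These examples have constant restitution, by the argument of \cite{AE}. In a head-on collision, regard $q=2\sqrt V$ as a function of $\int|V'|V^{-1/2}dt$. Then $q'=-\dot s$ and $q''+2bq'+q=0$. Hence $r=\exp(-\pi b/\sqrt{1-b^2})$ at every impact speed.

The initial positions have any translation invariant distribution with finite energy, for instance the equilibrium one. The initial velocities are independent standard Gaussians, independent of the positions. Brackets denote an average over initial data and, for one-particle quantities, over particles. We define
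\[
e_i=\tfrac12|v_i|^2+\tfrac12\sum_jV(s_{ij}),\qquad
E_p=\av{e_i^p}^{1/p},\qquad
\Pi=\Big\langle|v_i|^2+\sum_j|F_{ij}|\Big\rangle .
\]
Thus $E=E_1\leq E_p$, and $\Pi$ measures the kinetic and contact pressure. If the distribution of $e_i$ has a scaling form with convergent moments, all $E_p$ decay with the same exponent. Scaling forms with rapidly decreasing tails are reported for the velocities in \cite{BN,Nie,Pathak}. Below, $C$ and $c$ are positive constants that depend only on $d,\phi,K,\eta,p$, and $\kappa_\pm=(1\pm\eta)/2$.

\medskip
\noindent{\bf Theorem.} {\em Let $d\geq2$ and $p\geq1+\eta$. There are positive constants $\varepsilon_0,c,R_0$, independent of $L$, with the following property. Let $R_0\leq R\leq L/20$. Let ${\cal E}(t)$ be smooth, positive and nonincreasing, with $E_p\leq{\cal E}$ on $[0,T]$, and put
\[
\mu(t)=R^{-d/2}+\sum_\pm\big[R^{d/p}{\cal E}(t)\big]^{\kappa_\pm}.
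\]
If
\begin{equation}
\mu(0)+\int_0^T\mu\,dt\leq\varepsilon_0R, \label{cone}
\end{equation}
then for every $T_1\geq T$
\begin{equation}
\sqrt{E(T_1)}+\frac1R\int_T^{T_1}\Pi\,dt\;\geq\;c\,R^{-d/2}. \label{main}
\end{equation}
In particular $E(T)\geq c^2R^{-d}$.}
\medskip

The function $\mu$ estimates the largest signal speed in a region of size $R$. The theorem says that a gas which cools quickly transmits signals too slowly to remove its initial momentum fluctuations.

We first draw the consequences for large systems. Fix a sequence of boxes with $L\to\infty$. We say that a quantity {\em decays with exponent} $\theta>0$ if there is an $A$ such that, for each $T$, it is at most $A(1+t)^{-\theta}$ on $[0,T]$ in all large enough boxes. Suppose that $E_p$ decays with exponent $\theta$, where $p>\kappa_+d$, and that $\Pi$ decays with exponent $\sigma$. Then
\begin{equation}
\theta\leq d\,\zeta_*,\qquad \sigma\leq1+\frac{d-2}2\,\zeta_*,\qquad
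\zeta_*=\max\Big\{\frac2{d+2},\ \frac{1-\kappa_-\theta}{1-\kappa_-d/p},\ \frac{1-\kappa_+\theta}{1-\kappa_+d/p}\Big\}. \label{exp}
\end{equation}
To see this, take ${\cal E}=A(1+t)^{-\theta}$ and $R=T^\zeta$ with $\zeta>\zeta_*$. The left side of (\ref{cone}) is of order at most
\[
TR^{-d/2}+\sum_\pm R^{\kappa_\pm d/p}\,(1+T^{1-\kappa_\pm\theta})\ln T,
\]
which is $o(R)$ as $T\to\infty$. So the theorem gives
\begin{equation}
E(T)\geq c^2\,T^{-d\zeta}\quad\mbox{for all large }T, \label{point}
\end{equation}
and $E\leq E_p$ yields the first inequality. If $\sigma>1$, let $L\to\infty$ and then $T_1\to\infty$ in (\ref{main}). This gives $AT^{1-\sigma}/(\sigma-1)\geq cT^{-\zeta(d-2)/2}$ for all large $T$, and hence the second inequality. For $\sigma\leq1$ that inequality is trivial.

The pressure is partly controlled by the energy. Because $V$ is monotone,
\[
V'(s)^2=-2\int_s^1V'V''\leq2K\left[V(s)^{2-\eta}+V(s)^{2+\eta}\right].
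\]
Also $V(s_{ij})\leq2\min(e_i,e_j)$ and $|\dot s_{ij}|\leq\sqrt{2e_i}+\sqrt{2e_j}$. With (\ref{H}) this gives $|F_{ij}|\leq C\sum_\pm(e_i^{1\pm\eta/2}+e_j^{1\pm\eta/2})$. All separations exceed $\frac12$, so a sphere has at most $5^d$ contacts. Therefore $\Pi\leq C\sum_\pm E_p^{1\pm\eta/2}$, and we may always take $\sigma=(1-\eta/2)\theta$.

\medskip
\noindent{\bf Corollary.} {\em
(a) For flat contacts and any $p>d/2$, the moment $E_p$ cannot decay with an exponent larger than
\begin{equation}
\theta_p=\frac{2d\,(p-1)}{(d+2)\,p-2d}\,,\qquad \lim_{p\to\infty}\theta_p=\frac{2d}{d+2}\,. \label{thetap}
\end{equation}
(b) For $V=y^{\alpha+1}$, put $\kappa=(\alpha-1)/(2\alpha+2)$. If all $E_p$ decay with exponent $\theta$, then $\theta\leq d/(1+\kappa d)$. If $\Pi$ also decays with exponent $\theta$, then $\theta\leq d/[2+(d-2)\kappa]$.}
\medskip

For (a), put $\sigma=(1-\eta/2)\theta$ in (\ref{exp}) and let $\eta\to0$. Then either $\theta\leq2d/(d+2)\leq\theta_p$, or
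$(\theta-1)(4p-2d)\leq(d-2)\,p\,(2-\theta)$, which is $\theta\leq\theta_p$. For (b), let $p\to\infty$ in (\ref{exp}), so that $\zeta_*\to\max\{2/(d+2),\,1-\kappa\theta\}$, and solve for $\theta$.

Part (a) needs no assumption on the pressure. It gives $\theta_p<2$ in every dimension, and $\theta_p<d/2$ when $d>2$ and $p>2$. Thus, for flat contacts, the law (ii) fails in $d=3$ and $d=4$ for every moment beyond the second. The persistence of Haff's law in $d>4$ fails for every $p>d/2$. In three dimensions $\theta_3=4/3$, $\theta_4=9/7$, and the limit is $6/5$, the value measured in \cite{Pathak}. Moreover, if all moments do decay with exponent $2d/(d+2)$, then (\ref{point}) supplies the matching lower bound $E(T)\geq T^{-2d/(d+2)-\delta}$ for every $\delta>0$ and all large $T$.

Part (b) excludes a common law $t^{-3/2}$ in $d=3$ whenever $\alpha>5$. If the pressure is at most of the order of the energy, as it is in the Burgers picture, the law is excluded for every $\alpha>1$. For Hertzian spheres the bound is then $\theta\leq10/7$.

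We now prove the theorem. The idea is to add a velocity $R^{-d/2}$ to all spheres in a ball of radius $4R$. This changes the statistics of the initial state only by a bounded amount, yet the center of the ball cannot distinguish it from a Galilean boost until a signal arrives from outside. The change of measure is modeled on the finite-size argument of Chayes {\em et al.} for disordered systems \cite{CCFS}. The signal is estimated by an iteration of Lieb--Robinson type \cite{LR,MPPT}.

\medskip
{\em 1. The dynamics.} The damping coefficient need not be Lipschitz, so we use a substitution known from granular chains \cite{James}. Let $\Gamma(s)=\int_s^\infty\gamma$ and
\[
f=-V'(s)\,\hat s,\qquad g=\Gamma(s)\,\hat s,\qquad h=\Gamma(s)\,(1-\hat s\hat s^{\rm T})/s .
\]
Then (\ref{force}) reads $F_{ij}=f+\dot g-h\,(v_i-v_j)$. In terms of $w_i=v_i-\sum_jg(x_{ij})$ the equations of motion are
\begin{equation}
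\dot x_i=v_i=w_i+\sum_jg(x_{ij}),\qquad
\dot w_i=\sum_j\big[f(x_{ij})-h(x_{ij})(v_i-v_j)\big]. \label{eom}
\end{equation}
They are locally Lipschitz in $(x,w)$. The total energy decreases at the rate $\sum_{i<j}\gamma\,\dot s_{ij}^2$, so the solution is unique and global, and all separations stay above $\frac12$.

Two facts will be used repeatedly. A ball of radius $\rho\geq1$ contains at most $C\rho^d$ centers. By translation invariance, the mean sum of a one-particle quantity over such a ball is its mean per particle times the volume times $N/L^d$.

\medskip
{\em 2. Momentum survives in a shielded region.} Let $\chi(x)=\max(0,1-|x|/R)$ and
\[
P(t)=\sum_i\chi(x_i)\,v_{i,1},\qquad W(t)=\sum_i\chi(x_i),
\]
where $v_{i,1}$ is the first velocity component. We have $W\leq CR^d$ and $\av W\geq2aR^d$ for some constant $a>0$. Hence there is a constant $\beta>0$ with
\begin{equation}
\Pr\left(W(T)\geq aR^d\right)\geq2\beta . \label{mass}
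\end{equation}

Put $u=R^{-d/2}$. From the same initial data we build two further solutions. In the {\em fully} boosted solution F, we add $u$ to $v_{i,1}(0)$ for all $i$. In solution B we do so only in the {\em ball} $|x_i(0)|\leq4R$. We call $R$ {\em shielded} at time $T$ if
\begin{equation}
\Pr\left(|P^{\rm F}(T)-P^{\rm B}(T)|>1\right)\leq\beta . \label{shield}
\end{equation}

Solution F is the Galilean transform of the original one. So $P^{\rm F}(T)=\tilde P+u\tilde W$, where $\tilde P$ and $\tilde W$ are the original sums with the window $\chi$ displaced by $uT$. They have the same distribution as $P(T)$ and $W(T)$.

The initial distribution of B has density $D=\exp\sum'(uv_{i,1}-u^2/2)$ relative to the original one. The sum runs over the $N'\leq CR^d$ spheres in the ball, so $\av{D^2}=\av{\exp(u^2N')}\leq C$. By the Schwarz inequality, any property $\cal A$ of a trajectory satisfies
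\begin{equation}
\Pr(\mbox{B has }{\cal A})\leq C\,\Pr(\mbox{the original solution has }{\cal A})^{1/2}. \label{CM}
\end{equation}

Suppose that $R$ is shielded and $aR^{d/2}\geq2$. By (\ref{mass}) and (\ref{shield}), with probability at least $\beta$,
\[
|P^{\rm B}(T)|+|\tilde P|\geq u\tilde W-1\geq aR^{d/2}/2 .
\]
Let $Q=\Pr(|P(T)|\geq aR^{d/2}/4)$. By (\ref{CM}), $\beta\leq Q+C\sqrt Q$. Thus $Q\geq c$, and
\begin{equation}
\av{|P(T)|}\geq cR^{d/2}. \label{Plow}
\end{equation}

\medskip
{\em 3. Removing this momentum requires stress.} Since $F_{ji}=-F_{ij}$,
\[
\dot P=\sum_i v_{i,1}\frac{d}{dt}\chi(x_i)+\frac12\sum_{i,j}\big[\chi(x_i)-\chi(x_j)\big]F_{ij,1}.
\]
The function $\chi$ has Lipschitz constant $1/R$, and only spheres with $|x_i|\leq R+1$ contribute. Hence $\av{|\dot P|}\leq CR^{d-1}\Pi$. Also $\av{|P(T_1)|}\leq CR^d\sqrt{E(T_1)}$. Together with (\ref{Plow}), this proves (\ref{main}) for every large shielded $R$. It remains to derive (\ref{shield}) from (\ref{cone}).

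\medskip
{\em 4. Signal speeds are small with high probability.} Let $M(t)$ be the largest $e_i(t)$ among the spheres with $|x_i(t)|\leq9R$, or zero if there are none. Put $\Omega=M^{1-\eta}+M^{1+\eta}$. Bounding the maximum by a sum gives $\av{M^p}\leq CR^d{\cal E}^p$. Since $p\geq1+\eta$, Jensen's inequality gives $\av\Omega\leq C\mu^2$. So the random variable
\[
Z=\frac{\Omega(T)}{\mu(T)}+\int_0^T\frac\Omega\mu\,dt
\]
has mean at most $C\varepsilon_0R$, by (\ref{cone}). Let $\Omega^{\rm B}$ and $Z^{\rm B}$ be the same quantities for solution B. For $\varepsilon\geq\varepsilon_0$, Markov's inequality and (\ref{CM}) give
\begin{equation}
\Pr\left(Z>\varepsilon R\ \mbox{ or }\ Z^{\rm B}>\varepsilon R\right)\leq C\sqrt{\varepsilon_0/\varepsilon}. \label{bad}
\end{equation}

From now on assume that $Z,Z^{\rm B}\leq\varepsilon R$. Define
\[
\omega^2=(2+4K)(\Omega+\Omega^{\rm B}+u^2),\qquad \lambda=\mu+\omega^2/\mu\geq2\omega .
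\]
Because $u\leq\mu$, there is a constant $C_1$, independent of $\varepsilon$, with
\begin{equation}
\lambda(T)+\int_0^T\lambda\,dt\leq C_1\varepsilon R . \label{lam}
\end{equation}
We take $\varepsilon\leq1$ and $C_1\varepsilon\leq1$. Then $uT\leq R$, and $X(t)=\int_0^t\omega$ is at most $R/2$.

Consider a sphere within distance $8R$ of the origin in F or in B. In the first case it lies within $9R$ in the original solution. In both cases its speed is at most $\omega$, because $2M\leq\Omega$. By (\ref{H}) and the monotonicity of $V$, the bound $|V''|+\gamma^2\leq\omega^2$ holds at the separation of each of its contacts and at all larger separations.

\medskip
{\em 5. Comparison of F and B.} Write $\delta$ for the difference between the two solutions, and let
\[
z_i=\min(|x_i^{\rm F}|,|x_i^{\rm B}|),\qquad \Delta_i=\mu\,|\delta x_i|+|\delta w_i| .
\]
The initial positions agree and $X\leq R/2$. So a sphere with $z_i\leq6R$ at some time in $[0,T]$ stays within $7R$ throughout, in both solutions. For such a sphere $|\dot z_i|\leq\omega$ and $|\delta x_i|\leq R$.

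Let $z_i\leq5R$, and call $j$ a partner of $i$ if they touch in at least one solution. There are at most $2\cdot5^d$ partners. At separations above the smaller of the two values of $s_{ij}$, the functions $V'$ and $\Gamma$ are bounded by $\omega^2$ and $\omega$, respectively, and are Lipschitz with the same constants. The remaining factors in $f,g,h$ are bounded and Lipschitz for $s\geq\frac12$. Therefore
\begin{equation}
|f|\leq C\omega^2,\qquad |g|+|h|\leq C\omega . \label{size}
\end{equation}
If $|\delta x_i|\leq1$, every partner has $z_j\leq z_i+2$, and
\begin{equation}
|\delta f|\leq C\omega^2(|\delta x_i|+|\delta x_j|),\qquad
|\delta g|+|\delta h|\leq C\omega\,(|\delta x_i|+|\delta x_j|). \label{lip}
\end{equation}

We insert these bounds in (\ref{eom}). When $|\delta x_i|\leq1$ we use (\ref{lip}). When $|\delta x_i|>1$ we use (\ref{size}) and $1\leq\Delta_i/\mu$. In either case
\begin{equation}
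|\delta v_i|\leq C\,(1+\omega/\mu)\max\{\Delta_l:\ z_l\leq z_i+2\}. \label{dv}
\end{equation}
Now let $z_i\leq4R$. If $|\delta x_i|>1$, then $|\delta\dot w_i|\leq C\omega^2\leq C\omega^2\Delta_i/\mu$. Otherwise $|\delta\dot w_i|$ is at most the sum over partners of
$C\omega^2(|\delta x_i|+|\delta x_j|)+C\omega(|\delta v_i|+|\delta v_j|)$,
and (\ref{dv}) applies to both $i$ and $j$. Since $\mu$ is nonincreasing, we obtain for almost all $t$
\begin{equation}
\dot\Delta_i\leq\mu|\delta v_i|+|\delta\dot w_i|\leq C_2\,\lambda\,\max\{\Delta_l:\ z_l\leq z_i+4\}, \label{gron}
\end{equation}
with $C_2$ independent of $\varepsilon$.

For integers $0\leq k\leq R/4$, let $G_k(t)$ be the largest $\Delta_i(t)$ among the spheres with
\[
z_i(t)\leq4R-4k-X(t),
\]
or zero if there are none. A sphere that satisfies this condition at time $t$ satisfied it at all earlier times. In particular it started in the boosted ball, and has $\Delta_i(0)=0$. Hence (\ref{gron}) gives
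\[
G_k(t)\leq C_2\int_0^t\lambda\,G_{k-1}\,dt' .
\]
To start the iteration, use $|\delta\dot w_i|\leq C\omega^2\leq C\mu(0)\lambda$ and $\mu(0)\leq R$, which give $G_0\leq CR^2$. With (\ref{lam}) and $k!\geq(k/e)^k$,
\[
G_k(T)\leq CR^2\,\frac{(C_1C_2\varepsilon R)^k}{k!}\leq CR^2\Big(\frac{eC_1C_2\varepsilon R}{k}\Big)^k .
\]
Take $k=\lfloor R/4\rfloor\geq R/5$, and fix $\varepsilon$ so small that also $5e^2C_1C_2\varepsilon\leq1$. Then $\Delta_i(T)\leq CR^2e^{-R/5}$ for all spheres with $z_i(T)\leq2R$.

We have $\mu(T)\geq R^{-d/2}$ and $\omega(T)\leq R$. By (\ref{dv}), for the at most $CR^d$ spheres with $z_i(T)\leq R$, both $|\delta x_i(T)|$ and $|\delta v_i(T)|$ are bounded by $e^{-R/5}$ times a fixed power of $R$. Therefore
\[
|P^{\rm F}(T)-P^{\rm B}(T)|\leq\sum_{z_i(T)\leq R}\Big(|\delta v_i|+\frac\omega R|\delta x_i|\Big)\leq1
\]
once $R\geq R_0$. Lastly, choose $\varepsilon_0\leq\varepsilon$ so small that the right side of (\ref{bad}) is at most $\beta$. This gives (\ref{shield}) and completes the proof. \hfill$\square$

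\medskip
The result has three limitations. It bounds the cooling from one side, and says nothing about the dependence of the amplitude on $r$. It needs a moment $E_p$ with $p>1$, so it does not exclude an intermittent state in which $E$ decays faster than its higher moments. And it is proved for deformable spheres.

For hard spheres, steps 2 and 3 remain valid with impulses in place of forces, under any rule for passing through collapse that is translation and Galilean invariant and conserves momentum in each contact. We have not proved the shielding estimate for them. What (\ref{main}) shows in that case is that the law (ii) with $\Pi=O(E)$ would, for $d>2$, force every shielded radius to be at least of order $T$. Perturbations would have to keep a finite speed in a gas that is coming to rest.

The law (i) is not in conflict with our bound. By (\ref{main}), it is the fastest decay allowed if the shielded radius grows like the diffusive pattern size $\sqrt\tau$ of \cite{OBE}. A scaling estimate, which is not a proof, points the same way. If the typical impulse is $J$ and the collisional pressure is of order $E\sim t^{-\theta}$, then $\dot\tau J\sim t^{-\theta}$ and $\dot\tau J^2\sim t^{-\theta-1}$. This gives $\tau\sim t^{2-\theta}$, and (i) becomes equivalent to $\theta=2d/(d+2)$.

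We close with {\em small} systems, for which a law $C(N,r)/t^2$ was observed in \cite{OBE}. The theorem shows that such a law can serve as an upper bound at all times only if its coefficient grows at least like $N^{2/d}$, up to an arbitrarily small loss in the exponent. Let the contacts be flat, and suppose that $E_p$, computed in the center of mass frame, is at most $A_N(1+t)^{-2}$ for all $t$. Then for each $0<\delta<1$ and all sufficiently large $p$,
\begin{equation}
A_N\geq L^{2-\delta}\quad\mbox{for all large }L. \label{small}
\end{equation}

Suppose instead that $A_N<L^{2-\delta}$. The center of mass velocity is Gaussian with variance $1/N$ per component, so we may take ${\cal E}=2L^{2-\delta}(1+t)^{-2}+CL^{-d}$. Choose $R=L^{1-\delta/4}$ and $T=\frac12\varepsilon_0R^{1+d/2}$. The term $TR^{-d/2}$ in (\ref{cone}) equals $\varepsilon_0R/2$. The other terms are bounded by powers of $L$ whose exponents tend to at most $1-\delta/2$ or $1-\delta/4-d\delta/8$ as $\eta\to0$ and $p\to\infty$. They are therefore $o(R)$ for small $\eta$ and large $p$, and the theorem gives $E(T)\geq c^2R^{-d}$. But
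\[
E(T)\leq{\cal E}(T)\leq CR^{-d}\left(L^{-\delta/2}+L^{-d\delta/4}\right),
\]
which is a contradiction for large $L$. The time $T$ used here is close to $L^{(d+2)/2}$. For $d=3$ this is the crossover time $L^{5/2}$ between large and small system behavior found numerically in \cite{Pathak}.

\end{document}
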